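\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[final]{hyperref}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\angles}[1]{\langle #1 \rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The dispersive estimate for full dispersion KP equations]{A short proof of the dispersive estimate for full dispersion KP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the frequency localised $L^1$--$L^\infty$ estimate of Pilod, Saut, Selberg and Tesfahun for the linear Full Dispersion Kadomtsev-Petviashvili equation. The kernel is written as an angular average of plane waves whose profile is bounded and has a bounded primitive. One integration by parts in the angle then replaces the analysis of asymmetric Bessel functions. The necessary bounds on the dispersion relation follow from elementary inequalities, with explicit constants.
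\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its physical motivation}

The Kadomtsev-Petviashvili (KP) equation \cite{KaPe} describes long waves that travel mainly in the $x_1$ direction. Its symbol is unbounded near $\xi_1=0$, a feature that water waves do not have. Lannes \cite{La} proposed a model that retains the exact dispersion relation of water waves over a flat bottom; see also \cite{LS}. With the shallowness parameter set to one, this Full Dispersion KP (FDKP) equation is
\begin{equation}\label{FDKP}
\partial_t u+i\sgn(D_1)\,m_\beta(|D|)u+3\partial_{x_1}(u^2)=0,\qquad (x,t)\in\R^2\times\R,
\end{equation}
where $D=(D_1,D_2)=-i\nabla$ and
\begin{equation*}
m_\beta(r)=(1+\beta r^2)^{\frac12}\,(r\tanh r)^{\frac12}.
\end{equation*}
The parameter $\beta\ge0$ measures surface tension. Up to the direction of time, the linear flow is the unitary group
\begin{equation*}
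\left[S_{m_\beta}(t)f\right](x)=\int_{\R^2}e^{ix\cdot\xi+it\sgn(\xi_1)m_\beta(|\xi|)}\hat f(\xi)\,d\xi .
\end{equation*}

Without the factor $\sgn(\xi_1)$ the symbol would be radial. Decay estimates for radial symbols were obtained by Guo, Peng and Wang \cite{GPW} and by Melinand \cite{Me}, and for the symbol $m_\beta(|\xi|)$ by Deneke, Dufera and Tesfahun \cite{DDT}. They do not transfer directly to \eqref{FDKP}, since the projections onto the half-planes $\pm\xi_1>0$ are unbounded on $L^1$.

\subsection{Presentation of the results}

Our purpose is to give a simpler proof of the following result, which is Theorem 1.1 of Pilod, Saut, Selberg and Tesfahun \cite{PSST}. The Littlewood-Paley projector $P_\Lambda$ is defined at the end of this section.

\begin{theorem}[Localised dispersive estimate]\label{thm-disp}
For $\beta\in\{0,1\}$ there is a constant $c_\beta>0$ such that
\begin{equation}\label{disp}
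\norm{S_{m_\beta}(t)P_\Lambda f}_{L^\infty_x(\R^2)}\le c_\beta\,\angles{\sqrt\beta\Lambda}^{-1}\angles{\Lambda}^{\frac32}\,|t|^{-1}\norm{P_\Lambda f}_{L^1_x(\R^2)}
\end{equation}
whenever $t\ne0$, $\Lambda\in2^\Z$ and $f\in\mathcal S(\R^2)$.
\end{theorem}

After rescaling, the problem is to bound
\begin{equation}\label{K}
K(x)=\int_{\R^2}e^{ix\cdot\xi+i\sgn(\xi_1)\phi(|\xi|)}\,\eta(|\xi|)\,d\xi,
\end{equation}
where $\phi(r)=tm_\beta(\Lambda r)$ and $\eta$ is a smooth real cutoff supported in $(\frac14,4)$. In \cite{PSST} one integrates over the angle first. The resulting asymmetric Bessel functions are decomposed according to the quadrant of $x$, transformed by contour integration, and estimated with their derivatives uniformly in the direction of $x$. This leaves radial integrals with four different phases, two of which come from the jump at $\xi_1=0$.

We integrate over the radius first. The Jacobian $r$ of polar coordinates then acts as a derivative, and we obtain
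\begin{equation}\label{plane}
K(x)=2\im\int_{-\pi/2}^{\pi/2}G'(x_1\cos\theta+x_2\sin\theta)\,d\theta,
\qquad G(y)=\int_{1/4}^4e^{i(ry+\phi(r))}\eta(r)\,dr.
\end{equation}
Van der Corput's lemma bounds $G$ and $G'$ uniformly. These two bounds alone give a further factor $|x|^{-1/2}$ in the angular integral, wherever its endpoints lie. The jump of the symbol therefore needs no separate treatment, and no asymptotic expansion is used.

The ingredients have classical sources. Formula \eqref{plane} is a decomposition into plane waves, as in John \cite{Jo}. The angular estimate follows the usual proof of van der Corput's second derivative test \cite[Chapter VIII]{St}, with $G'$ in place of the exponential. A related exchange of the order of integration, in one dimension, appears in \cite[Lemma 5.1]{EKT}. The two cases in our proof, according to whether $|x|$ exceeds half the minimum of $|\phi'|$, are those used for radial symbols in \cite[Section 2.4]{Me}; see also \cite{GPW}. Those two papers rely on the Bessel function asymptotics that we avoid.

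As in \cite[Theorem 1.2]{PSST}, Strichartz estimates follow.

\begin{theorem}[Localised Strichartz estimates]\label{thm-str}
Let $\beta\in\{0,1\}$, $2<q\le\infty$ and $\frac1q+\frac1r=\frac12$. There is a constant $c_{\beta,q}>0$ such that
\begin{equation*}
\norm{S_{m_\beta}(t)P_\Lambda f}_{L^q_tL^r_x(\R^{2+1})}\le c_{\beta,q}\left[\angles{\sqrt\beta\Lambda}^{-1}\angles{\Lambda}^{\frac32}\right]^{\frac12-\frac1r}\norm{P_\Lambda f}_{L^2_x(\R^2)}
\end{equation*}
whenever $\Lambda\in2^\Z$ and $f\in\mathcal S(\R^2)$.
\end{theorem}

\begin{remark}
For $\beta=1$, it is shown in \cite[Theorem 1.3]{PSST} that \eqref{FDKP} is locally well-posed in $H^s(\R^2)$ for $s>\frac74$. That application uses dispersion only through Theorem \ref{thm-str}, and we do not repeat it here.
\end{remark}

Section 2 contains the angular estimate, and Section 3 the proofs of both theorems. The appendix proves the lower bounds on $m_\beta'$ and $|m_\beta''|$. For Theorem \ref{thm-disp}, the only result we quote is van der Corput's lemma.

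\medskip
\noindent\textbf{Notation}.
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $x$, $t$, $\Lambda$, $f$ and the phase, and $a\sim b$ if $a\lesssim b\lesssim a$. We put $\angles{r}=(1+r^2)^{1/2}$ and $\hat f(\xi)=(2\pi)^{-2}\int e^{-ix\cdot\xi}f(x)\,dx$. As in \cite{PSST}, $P_\Lambda$ is the Fourier multiplier $\rho(|D|/\Lambda)$, where $\rho$ is a fixed smooth function supported in $\{\frac12\le|s|\le2\}$.

\section{Decay for angular averages of plane waves}

\begin{lemma}\label{lm-angle}
Let $G\in C^1(\R)$ satisfy $|G|\le M$ and $|G'|\le M$. Then, for every $R>0$ and every closed interval $J$ of length $\pi$,
\begin{equation*}
\left|\int_JG'(R\cos\theta)\,d\theta\right|\le10\,MR^{-\frac12}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\delta=R^{-1/2}$ and $E=\{\theta\in J:|\sin\theta|<\delta\}$. Since $|\sin\theta|\ge\frac2\pi\operatorname{dist}(\theta,\pi\Z)$, the set $E$ has measure at most $\pi\delta$. It thus contributes at most $\pi M\delta$.

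Cutting $J$ at the multiples of $\pi/2$, we see that $J\setminus E$ is a union of at most three non-overlapping intervals $[a,b]$, on each of which $w(\theta)=1/\sin\theta$ is monotone, has constant sign and satisfies $|w|\le1/\delta$. Integration by parts gives
\begin{align*}
\left|\int_a^bG'(R\cos\theta)\,d\theta\right|
&=\frac1R\left|\int_a^bw(\theta)\,\frac{d}{d\theta}\big[G(R\cos\theta)\big]\,d\theta\right|\\
&\le\frac MR\big(|w(a)|+|w(b)|+|w(b)-w(a)|\big)\le\frac{2M}{R\delta}=2M\delta .
\end{align*}
The total is at most $(\pi+6)M\delta$.
\end{proof}

\section{Localised dispersive and Strichartz estimates}

We use van der Corput's lemma in the following form.

\begin{lemma}[{\cite[Chapter VIII, \S1.2]{St}}]\label{lm-vdc}
Let $\psi$ and $g$ be smooth on $[a,b]$, with $\psi$ real-valued. Suppose that $|\psi^{(k)}|\ge\lambda>0$ on $[a,b]$, where either $k=2$, or $k=1$ and $\psi'$ is monotone. Then
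\begin{equation*}
\left|\int_a^be^{i\psi(r)}g(r)\,dr\right|\le C\lambda^{-\frac1k}\left(|g(b)|+\int_a^b|g'(r)|\,dr\right)
\end{equation*}
with an absolute constant $C$.
\end{lemma}

\begin{proposition}\label{prop-K}
Let $\eta\in C_0^\infty((\frac14,4))$ and $\phi\in C^\infty([\frac14,4])$ be real-valued, and suppose that
\begin{equation*}
|\phi'|\ge A\quad\text{and}\quad|\phi''|\ge B\quad\text{on }[\tfrac14,4],\qquad\text{where }0<B\le A.
\end{equation*}
Then the integral \eqref{K} satisfies $\norm{K}_{L^\infty(\R^2)}\le C_\eta(AB)^{-1/2}$, with $C_\eta$ depending only on $\eta$.
\end{proposition}

\begin{proof}
Define $G$ as in \eqref{plane}, so that
\begin{equation*}
G'(y)=i\int_{1/4}^4e^{i(ry+\phi(r))}\,r\eta(r)\,dr.
\end{equation*}
The substitution $\xi\mapsto-\xi$ shows that the half-planes $\pm\xi_1>0$ make complex conjugate contributions to \eqref{K}. Using polar coordinates in $\xi_1>0$ and writing $x=|x|(\cos\alpha,\sin\alpha)$, we get
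\begin{equation*}
K(x)=2\re\int_{-\pi/2}^{\pi/2}\int_{1/4}^4e^{i(r|x|\cos(\theta-\alpha)+\phi(r))}\,r\eta(r)\,dr\,d\theta
=2\im\int_JG'(|x|\cos\theta)\,d\theta,
\end{equation*}
where $J=[-\frac\pi2-\alpha,\frac\pi2-\alpha]$. This is \eqref{plane}.

\smallskip
\noindent\textbf{Case 1: $|x|\le A/2$.} For $|y|\le A/2$, the derivative $y+\phi'(r)$ of the phase has modulus at least $A/2$. It is monotone because $\phi''$ does not vanish. Lemma \ref{lm-vdc} with $k=1$ gives $|G'(y)|\lesssim A^{-1}$ for these $y$, and hence
\begin{equation*}
|K(x)|\lesssim A^{-1}\le(AB)^{-\frac12}.
\end{equation*}

\noindent\textbf{Case 2: $|x|>A/2$.} Lemma \ref{lm-vdc} with $k=2$ gives $|G(y)|+|G'(y)|\lesssim B^{-1/2}$ for all $y\in\R$. By Lemma \ref{lm-angle},
\begin{equation*}
|K(x)|\lesssim B^{-\frac12}|x|^{-\frac12}\lesssim(AB)^{-\frac12}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-disp}]
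Fix a real $\eta\in C_0^\infty((\frac14,4))$ that equals $1$ on $[\frac12,2]$, and let $K$ be given by \eqref{K} with $\phi(r)=tm_\beta(\Lambda r)$. Since $\eta(|D|/\Lambda)P_\Lambda=P_\Lambda$,
\begin{equation}\label{conv}
S_{m_\beta}(t)P_\Lambda f=(2\pi)^{-2}\Lambda^2K(\Lambda\,\cdot)*P_\Lambda f .
\end{equation}
From $\tanh r\sim r/\angles{r}$ we have
\begin{equation}\label{size}
m_\beta(r)\sim r\angles{\sqrt\beta r}\angles{r}^{-\frac12}\qquad(r>0).
\end{equation}
In particular, $m_\beta(\Lambda r)\sim m_\beta(\Lambda)$ and $\angles{\Lambda r}\sim\angles{\Lambda}$ for $r\in[\frac14,4]$. On this interval, Lemma \ref{lm-m} below yields
\begin{equation*}
|\phi'(r)|\ge\frac{|t|\,m_\beta(\Lambda r)}{2r}\ge A,\qquad
|\phi''(r)|\ge\frac{|t|\,\Lambda^2m_\beta(\Lambda r)}{4\angles{\Lambda r}^2}\ge B,
\end{equation*}
where $A=c|t|m_\beta(\Lambda)$, $B=A\Lambda^2\angles{\Lambda}^{-2}$ and $c>0$ is a small absolute constant. As $B\le A$, Proposition \ref{prop-K} and \eqref{size} give
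\begin{equation}\label{kernel}
\Lambda^2\norm{K}_{L^\infty}\lesssim\frac{\Lambda^2}{\sqrt{AB}}\sim\frac{\Lambda\angles{\Lambda}}{|t|\,m_\beta(\Lambda)}\sim\angles{\sqrt\beta\Lambda}^{-1}\angles{\Lambda}^{\frac32}|t|^{-1}.
\end{equation}
Young's inequality applied to \eqref{conv} now proves \eqref{disp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-str}]
We use \cite[Theorem 1.2]{KT} with decay exponent $1$. It states that if the operators $U(t)$ are uniformly bounded on $L^2$ and
\begin{equation}\label{KT}
\norm{U(t)U(s)^*g}_{L^\infty}\lesssim|t-s|^{-1}\norm{g}_{L^1}\qquad(t\ne s),
\end{equation}
then $\norm{U(t)g}_{L^q_tL^r_x}\lesssim\norm{g}_{L^2}$ for $2<q\le\infty$ and $\frac1q+\frac1r=\frac12$. The constant depends only on $q$ and on the constants in the hypotheses.

Set $\kappa=\angles{\sqrt\beta\Lambda}^{-1}\angles{\Lambda}^{3/2}$ and $U(t)=S_{m_\beta}(\kappa t)\eta(|D|/\Lambda)$, with $\eta$ as above. The $L^2$ bound follows from Plancherel's theorem. Since $U(t)U(s)^*=S_{m_\beta}(\kappa(t-s))\eta^2(|D|/\Lambda)$, the bound \eqref{kernel} with $\eta^2$ in place of $\eta$ gives \eqref{KT}. Taking $g=P_\Lambda f$ and rescaling time produces the factor $\kappa^{1/q}=\kappa^{1/2-1/r}$.
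\end{proof}

\section{Appendix}

Two-sided bounds on $m_\beta'$ and $|m_\beta''|$ appear in the appendix of \cite{PSST}, where the non-vanishing of $m_1''$ is checked on a graph. Kamet and Tesfahun \cite{KaTe} extend them to $\beta>\frac13$. We need only the lower bounds, which can be proved directly. The second identity in \eqref{m0} below is equivalent to one in \cite{PSST}.

\begin{lemma}\label{lm-m}
For $\beta\in\{0,1\}$ and $r>0$,
\begin{equation*}
m_\beta'(r)\ge\frac{m_\beta(r)}{2r}\qquad\text{and}\qquad|m_\beta''(r)|\ge\frac{m_\beta(r)}{4\angles{r}^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\tau=\tanh r$, $\sigma=1/\cosh r$ and $\nu=r\sigma^2/\tau=r\sigma/\sinh r$. From $\tau\le r\le\sinh r$ we get
\begin{equation*}
0<\sigma^2\le\nu\le\sigma\le1.
\end{equation*}
Differentiating $m_0=\sqrt{r\tau}$, with $\tau'=\sigma^2$ and $\tau''=-2\tau\sigma^2$, gives
\begin{equation}\label{m0}
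\frac{m_0'}{m_0}=\frac{1+\nu}{2r},\qquad-\frac{m_0''}{m_0}=\sigma^2+\frac{(1-\nu)^2}{4r^2}=:h.
\end{equation}
Since $m_1=\angles{r}m_0$ and $\angles{r}$ is increasing, the first bound follows for both values of $\beta$.

For $\beta=0$, the second bound follows from $\sigma\ge\nu$ and the Cauchy-Schwarz inequality:
\begin{equation*}
4\angles{r}^2h\ge(1+4r^2)\left(\nu^2+\frac{(1-\nu)^2}{4r^2}\right)\ge\big(\nu+(1-\nu)\big)^2=1.
\end{equation*}

For $\beta=1$, the product rule and \eqref{m0} give
\begin{equation}\label{m1}
\angles{r}^2\,\frac{m_1''}{m_1}=\angles{r}^{-2}+1+\nu-\angles{r}^2h .
\end{equation}
We have $r^2\sigma^2\le\frac12$, because $\cosh r\ge1+r^2/2\ge\sqrt2\,r$. Moreover $0\le1-\nu\le1-\sigma^2=\tau^2$, and $\angles{r}^2\tau^4\le2r^2$ because $\tau\le\min(1,r)$. Estimating term by term,
\begin{equation*}
\angles{r}^2h=\sigma^2+r^2\sigma^2+\frac{(1-\nu)^2}{4}+\frac{(1-\nu)^2}{4r^2}\le\nu+\frac12+\frac14+\frac{1}{2\angles{r}^{2}}.
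\end{equation*}
The right-hand side of \eqref{m1} is therefore at least $\frac14$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DDT} T. Deneke, T. T. Dufera and A. Tesfahun, \emph{Dispersive estimates for linearized water wave type equations in $\R^d$}, arXiv:2106.02717.

\bibitem{EKT} I. Egorova, E. Kopylova and G. Teschl, \emph{Dispersion estimates for one-dimensional discrete Schr\"odinger and wave equations}, arXiv:1403.7803.

\bibitem{GPW} Z. Guo, L. Peng and B. Wang, \emph{Decay estimates for a class of wave equations}, J. Funct. Anal. \textbf{254} (2008), 1642--1660.

\bibitem{Jo} F. John, \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, New York, 1955.

\bibitem{KaPe} B. B. Kadomtsev and V. I. Petviashvili, \emph{On the stability of solitary waves in weakly dispersing media}, Sov. Phys. Dokl. \textbf{15} (1970), 539--541.

\bibitem{KaTe} M. Kamet and A. Tesfahun, \emph{Enhanced lifespan of solutions to Whitham-Boussinesq system with surface tension}, arXiv:2609.23612.

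\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{La} D. Lannes, \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}, Math. Surveys Monogr. 188, Amer. Math. Soc., Providence, 2013.

\bibitem{LS} D. Lannes and J.-C. Saut, \emph{Remarks on the full dispersion Kadomtsev-Petviashvili equation}, Kinet. Relat. Models \textbf{6} (2013), 989--1009.

\bibitem{Me} B. Melinand, \emph{Dispersive estimates for nonhomogeneous radial phases: an application to weakly dispersive equations and water wave models}, arXiv:2304.05677.

\bibitem{PSST} D. Pilod, J.-C. Saut, S. Selberg and A. Tesfahun, \emph{Dispersive estimates for full dispersion KP equations}, J. Math. Fluid Mech. \textbf{23} (2021); arXiv:2005.08789.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

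\end{thebibliography}

\end{document}
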